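# Optimal and Memoryless Local Access to Preferential Attachment Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Even, Levi, Medina and Rosén generate a Barabási–Albert tree on the fly using $O(\log^6 n)$ time, $O(\log^5 n)$ random bits and $O(\log^3 n)$ new memory words per next-neighbor query. We give an exact generator whose expected amortized costs are $O(1)$ time, $O(\log n)$ bits and $O(1)$ words. All three are optimal, and with high probability every query takes $O(\log n\,(\log\log n)^2)$ time. The generator extends to every out-degree and to affine attachment rules. We also give an exact memoryless generator that answers degree, $k$-th neighbor, random-neighbor and interval edge-count queries in $O(\log^2 N)$ time, where $N$ is the number of edges.

## 1. Introduction

An on-the-fly generator answers queries about a huge random graph without first sampling all of it. It is *exact* if every adaptive user, who sees only the answers, sees the same distribution as if the graph had been sampled in advance.

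### Previous results

Even, Levi, Medina and Rosén [9] gave an exact generator for the Barabási–Albert model [2] with out-degree 1, denoted $BA_n$. With high probability, each next-neighbor query costs $O(\log^6 n)$ time, $O(\log^5 n)$ random bits and $O(\log^3 n)$ new words. For random recursive trees, each exponent is one smaller. They sketch an extension to out-degree $m$ that loses a factor of $m$, and leave the details and other variants open. To my knowledge, these bounds have not been improved.

Biswas, Rubinfeld and Yodpinyanee [4] introduced random-neighbor queries and studied memoryless generators. Their Table 1 lists random-neighbor queries for $BA_n$ as having no known efficient solution. Sanders and Schulz [15] compute the head of a given edge without memory, by hashing, but their method does not give in-neighbors or degrees.

### The models

Fix integers $\alpha\ge1$ and $\beta\ge0$, and put $\gamma=\alpha+\beta$. There are $n\ge2$ vertices and $N=mn$ edges. Edge $e$ has tail $t(e)=\lceil e/m\rceil$ and a random head $h(e)$. It carries $\alpha$ *tail slots*, owned by $t(e)$, and $\beta$ *head slots*, owned by $h(e)$.

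Edges $1,\dots,m$ are loops at vertex 1. Each edge $e>m$ independently picks a uniform *pointer* $\pi(e)$ from a set $V(e)$ of slots, and $h(e)$ is the owner of $\pi(e)$. This representation follows Batagelj and Brandes [3]. The set $V(e)$ contains all slots of edges whose tail is less than $t(e)$, together with the following.

| Variant | Further slots in $V(e)$ |
|---|---|
| independent | none |
| sequential | head slots of earlier edges with tail $t(e)$ |
| collapsed | all slots of earlier edges with tail $t(e)$ |
| LCD | as for collapsed, plus the tail slots of $e$ |

In every variant,
$$\gamma e/2\le\gamma m(t(e)-1)\le |V(e)|\le\gamma e. \tag{1}$$

For $\alpha=\beta=m=1$, the first three variants are exactly $BA_n$. For $\alpha=\beta=1$, the last is the Bollobás–Riordan model [5]. General $\beta>0$ gives attachment proportional to degree plus $m(\alpha/\beta-1)$. Taking $\beta=0$ gives uniform attachment, including random recursive trees.

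The *list* of $v$ consists of its incident edges in increasing order. Its $m$ out-edges come first, followed by its *in-edges*, meaning the edges $e>mv$ with $h(e)=v$. An entry is reported with its other endpoint. The query Next$(v)$ returns the next entry, or "end". For $m=1$ this is the query of [9].

We use a word RAM with $\Theta(\log N)$-bit words, the usual arithmetic and bit operations, and unit-cost random words. "Whp" means with probability at least $1-N^{-c}$, for any fixed $c$. Constants depend only on $\alpha,\beta,c$.

### New results

**Theorem 1.** Each of the four variants has an exact generator for Next queries with the following guarantees against every adaptive user.

**(a)** For every $q$, the first $q$ queries use, in expectation, $O(q\log(m+1))$ time, $O(q)$ words of memory and $O(q\log N)$ random bits.

**(b)** Whp, every query takes $O(\log N(\log\log N)^2)$ time, and for all $q$ the first $q$ queries use $O(q+\log N)$ memory words and random words.

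For bounded $m$ and $q\le N/2$, all three bounds in (a) are optimal up to constant factors.

Memory can be reserved, and random words drawn, ahead of time. So after a set-up of $O(\log N)$ words, part (b) shows that whp *every* query needs only $O(1)$ new words and $O(\log N)$ new random bits.

**Theorem 2.** Let $\alpha=\beta=1$, and take the collapsed or LCD variant with any $m$. This includes $BA_n$. There is an algorithm with access to a random oracle that keeps no state between queries and returns any of the following:

- the number of edges with tail in $I$ and head in $J$, for vertex intervals $I,J$;
- the degree of a vertex at any time of the process;
- the $k$-th entry of a vertex's list;
- a uniformly random entry of that list, using fresh coins to choose $k$.

Almost surely all answers agree with one graph, which has exactly the required law. Whp over the oracle, every possible query of the first three kinds takes $O(\log^2N)$ time. A random entry costs two such queries and one uniform integer.

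Without an oracle, a stateful version supports the same queries using, whp, $O(\log^2N)$ time, $O(\log^3N)$ random bits and $O(\log^2N)$ new words per query.

For $BA_n$, the high-probability bounds per query compare as follows.

| | Time | Random bits | New words | Queries |
|---|---|---|---|---|
| [9] | $O(\log^6n)$ | $O(\log^5n)$ | $O(\log^3n)$ | Next |
| Theorem 1, after set-up | $O(\log n(\log\log n)^2)$ | $O(\log n)$ | $O(1)$ | Next |
| Theorem 2 | $O(\log^2n)$ | $O(\log^3n)$ | $O(\log^2n)$, or none with an oracle | all of the above |

### Methods

Theorem 1 keeps the pointers and "fronts" of [9]. The new idea is to expose eight more edges of the initial segment of the process on every query. Earlier answers then exclude only a small fraction of the choices of any unexposed edge, so its conditional probabilities can be simulated without being computed.

Theorem 2 turns the chord diagrams of [5] into a range-counting problem for random points in a square. We solve that problem with a dyadic hypergeometric decomposition, which appears in Ma and Mao [13]. Meng, Wang, Xu and Ogihara [14] use such dyadic schemes for range sums. We prove the version we need.

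## 2. Three tools

Call a nonnegative random variable $X$ *light* if $\Pr(X>x)\le Ce^{-x/C}$ for a constant $C$, conditionally on everything that happened earlier. Uniform integers and coins of rational bias, with $O(1)$-word parameters, can be sampled exactly in light time by rejection.

**Lemma 3.** For successive light variables $X_1,X_2,\dots$ with a common constant,
$$\Pr\big(X_1+\dots+X_k>C'(k+x)\big)\le e^{-x}.$$
The sum of a light number of them is light. The sum up to a stopping time $T$ has mean $O(\mathbb ET)$.

*Proof.* Choose $C'$ with $\mathbb E[e^{X_i/C'}\mid\text{past}]\le e$ and apply Markov's inequality. For the second claim, take $x=k$ and add the probability that there are more than $k$ terms. The third claim is Wald's inequality. ∎

**Lemma 4 (windows).** Consider $j\le\ell$ independent trials, where trial $i$ succeeds with probability $c_i/(2\ell)$. Suppose a coin of bias $c_i\in[0,1]$ can be flipped in light time. Then the index of the first success, or "none", can be sampled exactly in light time.

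*Proof.* Define First$(j)$ as follows. Draw $i$ uniformly from $\{1,\dots,2\ell\}$. Return "none" if $i>j$ or if a $c_i$-coin fails. Otherwise call First$(i-1)$. If that call returns "none", return $i$, and otherwise return "none".

By induction, each $i\le j$ is returned with probability
$$\frac{c_i}{2\ell}\prod_{k<i}\Big(1-\frac{c_k}{2\ell}\Big).$$
Each call recurses with probability at most $1/2$, so Lemma 3 applies. ∎

**Lemma 5.** There is a linear-space dictionary for one-word keys in which insertions and lookups take $O((\log\log N)^2)$ worst-case time. They take $O(1)$ expected time on any sequence independent of the dictionary's coins. It draws $O(1)$ random words each time its size doubles.

*Proof.* Andersson and Thorup [1] give a deterministic linear-space dictionary with the stated worst-case bound for $O(\log N)$-bit keys. Use it as overflow storage for a chained hash table whose buckets hold at most $\lceil(\log\log N)^2\rceil$ keys. The overflow is consulted only when the bucket is full. An operation therefore costs $O(1+\min\{k,(\log\log N)^2\})$, where $k$ is the number of keys hashed to its bucket.

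Under multiply-shift hashing [8], two keys collide with probability at most 2 divided by the table size, so $\mathbb Ek=O(1)$. While the number of keys doubles, build the next table in the background, with $O(1)$ cell initializations and reinsertions per insertion. ∎

## 3. Proof of Theorem 1

In this section a *step* consists of $O(1)$ word operations, random words and dictionary operations. Records for edges and vertices are created when needed and stored using Lemma 5. Heap operations are counted separately.

### 3.1 An ideal generator

First suppose that all pointers are sampled in advance and inspected only as described below. An edge is *known* once its head is recorded, and *free* until then. Edges $1,\dots,m$ are known implicitly.

Each vertex $v$ has a *front* $F(v)$, initially $mv$, and a heap $Q(v)$, initially empty. An array called the *log* holds the distinct edges returned so far.

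**Resolve$(e)$.** If $e$ is free, read $\pi(e)$. If this is a head slot of a free edge, read that edge's pointer, and continue until reaching a slot with a known owner $u$. Record the head $u$ for every edge of this chain. Put those that exceed $mu$ into $Q(u)$.

**Next$(v)$, as the $q$-th query.**

1. Put $P=\min(N,m+8q)$. Resolve the at most eight free edges $e\le P$.
2. If fewer than $m$ entries of $v$ have been returned, resolve and return its next out-edge.
3. Otherwise *scan*. Let $a=\max(F(v),P)$ and $b=\min(Q(v)\cup\{N+1\})$. For each free $e$ with $a<e<b$, in increasing order, *probe* whether $\pi(e)$ is a slot owned by $v$ on an entry already returned from its list.
   - At the first "yes", record $h(e)=v$, set $F(v)=e$ and return $e$.
   - If there is no "yes" and $b\le N$, remove $b$ from $Q(v)$, set $F(v)=b$ and return $b$.
   - Otherwise set $F(v)=N$ and return "end".

The algorithm maintains an invariant: the in-edges returned from the list of $v$ are exactly its in-edges up to $F(v)$, and $Q(v)$ holds exactly its known in-edges beyond $F(v)$.

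Resolve clearly preserves this. In a scan, every free edge beyond $F(v)$ exceeds $a$, and every known in-edge beyond $F(v)$ is at least $b$. By induction along the scan, when $e$ is probed there is no in-edge of $v$ strictly between $F(v)$ and $e$. So all slots of $v$ in $V(e)$ lie on returned entries, and the probe says "yes" exactly when $h(e)=v$. Hence all answers are correct.

For a free edge $e$, let $B(e)$ be the set of slots in $V(e)$ owned by some $u$ with $mu<e\le F(u)$. Call these slots *blocked*.

**Lemma 6.** Suppose $r$ queries have been completed. Every free edge satisfies $e>8r$, and every blocked slot lies on a logged edge. In particular,
$$|B(e)|\le\gamma r\le|V(e)|/4. \tag{2}$$
Given the history, the unread pointers of free edges are independent, and $\pi(e)$ is uniform on $V(e)\setminus B(e)$. During a scan, this holds for the edges that the scan has not yet probed.

*Proof.* Step 1 gives $e>8r$. If $F(u)\ge e>mu$, then all out-edges of $u$ and all its in-edges before $e$ have been returned. So blocked slots lie on logged edges, and (2) follows from (1).

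Every inspection concerns a single pointer. It either reads that pointer or tests its membership in a set determined by the history. Such conditioning keeps the pointers independent and uniform on their remaining possibilities. An edge $e$ that is still free has been probed by a completed scan of $u$ exactly when $mu<e\le F(u)$. That probe excluded exactly the slots of $u$. ∎

### 3.2 Implementation

The real generator draws the outcome of each inspection from the conditional law in Lemma 6. It is therefore exact.

Membership in $B(e)$ can be tested in one step. A slot of a free edge is never blocked, and for any other slot we look up its owner's front.

**Resolving.** To read $\pi(e)$, draw uniformly from $V(e)$ until the slot is unblocked. There are at least $\alpha(e/2-r)\ge3\alpha e/8$ unblocked tail slots. Each draw therefore ends the entire chain with probability at least $3\alpha/(8\gamma)$. So Resolve takes a light number of steps.

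**Scanning.** Let $d$ be the number of slots owned by $v$ on the entries returned from its list. If $r_v$ queries on $v$ have been completed, then
$$\alpha m\le d\le\gamma r_v. \tag{3}$$
Let $w(e)$ be the number of these slots that lie in $V(e)$. It equals $d$, except that the independent variant omits head slots of edges with tail $t(e)$. A counter for the returned edges sharing the most recent tail gives $w(e)$ in constant time. At most $\beta m$ slots are omitted and at least $\alpha m$ remain, so $w(e)\ge\alpha d/\gamma$.

None of these slots is blocked for $e>F(v)$. Thus the probes succeed independently, with probabilities
$$\lambda(e)=\frac{w(e)}{|V(e)|-|B(e)|}\ \ge\ \frac{\alpha}{\gamma^2}\cdot\frac de. \tag{4}$$
For known edges in the scanned range, put $\lambda(e)=0$.

We process the range in windows. After position $x\ge a$, the next window has length
$$\ell=\lfloor\gamma x/(8d)\rfloor,$$
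truncated at $b-1$. Here $\ell\ge1$, since $x\ge8q$ and $d\le\gamma q$.

To use Lemma 4 we need a coin of bias $2\ell\lambda(e)$. For free $e$, write $\kappa=|B(e)|/|V(e)|$. Then
$$2\ell\lambda(e)=\frac{4\ell w(e)}{|V(e)|}\cdot\frac1{2(1-\kappa)}.$$
The first factor is an explicit rational, and it is at most 1 by (1). We simulate the second by a Bernoulli factory in the sense of [10].

To flip a coin of bias $2\kappa$, draw $i$ uniformly from $\{0,\dots,|V(e)|-1\}$. Use $\lfloor i/2\rfloor$ as an index into the at most $\gamma r$ slots of logged edges. Succeed if the index is in range and that slot is in $B(e)$. By Lemma 6, exactly $2|B(e)|$ values of $i$ succeed.

Now repeat the following. With probability $1/2$, stop and succeed. Otherwise flip a $2\kappa$-coin, and stop and fail if it fails. The success probability $z$ satisfies $z=\frac12+\kappa z$, so $z=1/(2(1-\kappa))$. Each window therefore takes a light number of steps.

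### 3.3 The number of windows

A scan *passes* the edges strictly between $a$ and the edge it returns, where "end" counts as $N+1$. Its *load* is $\sum d/e$ over the passed edges. Its *free load* is the part contributed by edges that were free when passed.

Every window but the last is untruncated and is passed entirely. It contributes at least $\ell d/(x+\ell)=\Omega(1)$ to the load, because $\gamma x/(16d)\le\ell\le\gamma x/8$. Hence
$$\text{number of windows in a scan}=O(1+\text{load}). \tag{5}$$

The free load of a scan is light. Indeed, by (4), it exceeds $y$ only if probes of total success probability at least $\alpha y/\gamma^2$ all fail. A user can, however, create long stretches of known edges. The next lemma pays for those.

Let $Z_q$ be the number of edges made known by Resolve in the first $q$ queries. Let $\Lambda_q$ be the total free load of these queries.

**Lemma 7.** The total load of the first $q$ queries is always $O(q+Z_q+\Lambda_q)$.

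*Proof.* We may assume that some scan occurs, so $m<q$. At most $z=2q+Z_q$ edges are known at the end. Split the edges into blocks $I_s=(2^s,2^{s+1}]$. A vertex passes each edge at most once, and its value of $d$ never decreases. Its load in a block is at most the largest $d$ it uses there.

*Blocks with $2^s<2z$.* Because of step 1, an edge of $I_s$ can be passed only during the first $2^{s+1}/8$ queries. By (3), all vertices together have load at most $\gamma2^{s-2}$ in $I_s$. These blocks contribute $O(z)$.

*Blocks with $2^s\ge2z$.* Suppose $v$ passes an edge of $I_s$, and let $d$ be the largest value it uses there.

If finally $F(v)\ge2^{s+2}$, then $v$ has passed every edge of $I_{s+1}$ that is still free at the end. There are at least $2^s$ such edges, and each contributed at least $d/2^{s+2}$. So the load of $v$ in $I_s$ is at most four times its free load in $I_{s+1}$. These cases contribute at most $4\Lambda_q$.

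Otherwise $2^s<F(v)<2^{s+2}$. This holds for at most two values of $s$ per vertex, so by (3) these cases contribute at most $2\gamma q$. ∎

### 3.4 The heaps

We use leftist heaps [11], which support melding and deletion of the minimum in worst-case time logarithmic in their size. A chain found by Resolve is sorted, so it is already a path-shaped leftist heap and needs only one meld. Each query thus makes $O(1)$ heap operations, costing $O(\log N)$ in the worst case.

Let $k_v$ be the number of edges to which Resolve has given head $v$. The total heap time is $O(q+\Psi)$, where
$$\Psi=\sum_v k_v\log(2+k_v).$$
Some heaps become large, but we show that a newly resolved edge rarely enters a large one.

Let $x_v(t)$ be the number of slots of $v$ on the first $mt$ edges, divided by $m$. Fix $p\in(1,5/4]$ with $\rho=p\beta/\gamma<1$, and put
$$Y_t=\frac1t\sum_vx_v(t)^p.$$

**Lemma 8.** $\mathbb E\max_tY_t=O(1)$, uniformly in $m$ and $n$.

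*Proof.* Condition on the first $mt$ edges. For $v\le t$, let $\Delta_v=x_v(t+1)-x_v(t)$. Then $\sum_{v\le t}\Delta_v\le\beta$ and $x_{t+1}(t+1)\le\gamma$.

Follow pointers from an edge with tail $t+1$. If the chain reaches one of the $\gamma mt$ old slots, the first one it reaches is uniform among them, by symmetry. Thus $\mathbb E\Delta_v\le\beta x_v(t)/(\gamma t)$.

Put $U=(t+1)Y_{t+1}-tY_t$. For $0\le\Delta\le\beta$ we have $(x+\Delta)^p-x^p\le p\Delta(x^{p-1}+\beta^{p-1})$. Hence, for a constant $C$,
$$0\le U\le C+p\sum_{v\le t}\Delta_vx_v(t)^{p-1}.$$
It follows that $\mathbb EU\le C+\rho Y_t$. Also $U=O(t^{1/4})$, since $x_v(t)\le\gamma t$. With $y_*=C/(1-\rho)$, the conditional mean and variance satisfy
$$\mathbb EY_{t+1}-y_*\le\frac{t+\rho}{t+1}(Y_t-y_*),\qquad \operatorname{Var}Y_{t+1}\le C't^{-3/2}.$$

The function $\varphi(y)=\max(y-y_*,0)^2$ obeys $\varphi(y+u)\le\varphi(y)+\varphi'(y)u+u^2$. Expanding at the conditional mean gives $\mathbb E\varphi(Y_{t+1})\le\varphi(Y_t)+C't^{-3/2}$.

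So $\varphi(Y_t)+C'\sum_{j\ge t}j^{-3/2}$ is a nonnegative supermartingale with initial value $O(1)$. The maximal inequality gives $\Pr(\max_tY_t>y_*+y)=O(y^{-2})$, which proves the lemma. ∎

**Lemma 9.** After $q$ queries, $\mathbb E\Psi=O(q\log(m+1))$.

*Proof.* Consider one of the at most nine calls Resolve$(e)$ in query $j$, with $e$ free. Let $K$ be its chain length and $u=h(e)$, and take the values $k_v$ just before the call. Put $\theta=1-1/p$. The call increases $\Psi$ by
$$O\big(K\log(2+k_u+K)\big)=O\big(K\log(m+1)+K^2+(k_u/m)^\theta\big).$$
Here we used $2+k+K\le m(2+K)(1+k/m)$ and $\log^2(1+y)=O(y^\theta)$. As $K$ is light, it remains to bound the mean of the last term.

Let $t=t(e)$, so $mt\ge e\ge j$. Given the history and all pointers before $e$, the pointer $\pi(e)$ is uniform on at least $mt/3$ slots, by (1) and Lemma 6. At most $mx_v(t)$ of them belong to $v$. Young's inequality $xy^\theta\le x^p+y$ now gives
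$$\mathbb E(k_u/m)^\theta\le3\,\mathbb E\Big[\frac1t\sum_vx_v(t)(k_v/m)^\theta\Big]\le3\,\mathbb E\max_sY_s+\frac{3\,\mathbb EZ_j}{j}.$$
This is $O(1)$ by Lemma 8 and because $Z_j$ is a sum of at most $9j$ light variables. ∎

### 3.5 Completing the proof

**Total costs.** Both $Z_q$ and $\Lambda_q$ are sums of $O(q)$ light variables. By (5) and Lemmas 3 and 7, the first $q$ queries take $O(q)$ steps in expectation and $O(q+\log N)$ steps whp. Memory and random words are bounded by a constant times the number of steps.

A union bound covers all $q\le N$. After that every edge is known, so each query takes $O(1)$ steps.

The dictionary's coins affect neither the answers nor the sequence of operations. Lemmas 5 and 9 therefore give the expected time in (a).

**Individual queries.** For $x\ge mv$, let $d_v(x)$ be the number of slots of $v$ on edges up to $x$. As in (4), given all earlier edges, an edge $e>x$ has head $v$ with probability at least $\alpha d_v(x)/(\gamma^2e)$. So the sum of $d_v(x)/e$ over the run of edges after $x$ that avoid $v$ exceeds $y$ with probability at most $\exp(-\alpha y/\gamma^2)$.

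Whp this sum is $O(\log N)$ for all of the at most $N^2$ pairs $(v,x)$. A scan that passes any edge has $d=d_v(a)$, so whp every scan has load $O(\log N)$. By (5) and Lemma 3, whp every query takes $O(\log N)$ steps. Lemma 5 and the worst-case heap bound give (b).

**Optimality.** The time bound is trivially optimal. The other two follow from an entropy argument, as noted in [9]. Request $q\le N/2$ out-edges of vertices $v>\lfloor n/2\rfloor$, in increasing order. Given all earlier edges, each requested edge points to a tail slot of an earlier vertex with probability at least $\alpha/(2\gamma)$. In that case its head is uniform among $v-1$ vertices. The answers thus have entropy $\Omega(q\log n)$, which bounds the expected number of random bits from below [12].

The generator's state must also determine these answers. Reading all lists to the end reveals every requested edge again as an in-edge, unless it is a loop. So the state needs $\Omega(q\log n)$ bits in expectation. ∎

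## 4. Exact samplers

Theorem 2 needs exact hypergeometric samples in light time. We use rejection from an envelope with geometric tails, as is standard for log-concave laws [7]. Lemma 4 lets us do this without evaluating factorials. For the symmetric binomial law, constant expected time on a word RAM was known [6].

Let $1\le\nu=O(N)$ be an integer. Consider rationals $\varepsilon_i\in[0,1]$, each computable in constant time, and equal to 1 beyond some index $O(N)$. Call the sequence *$\nu$-regular* if
$$\frac{i-1}{\nu+i-1}\le\varepsilon_i\le\frac{4i}\nu\qquad(i\ge1). \tag{6}$$
Write $f(k)=\prod_{i\le k}(1-\varepsilon_i)$.

**Lemma 10.** For a $\nu$-regular sequence, the following can be sampled exactly in light time.

**(a)** The first success after any given index, among independent trials with probabilities $\varepsilon_i$. This remains true if the lower bound in (6) is halved.

**(b)** An integer $k\ge0$ with probability proportional to $f(k)$. Given two $\nu$-regular sequences, one can likewise sample $k\in\mathbb Z$ with weight $f_+(k)$ for $k\ge0$ and $f_-(-k)$ for $k<0$.

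*Proof.* Let $s$ be a power of two with $\sqrt\nu\le s\le2\sqrt\nu$.

(a) After position $x$, put $\ell=\lfloor\nu/(8(x+s))\rfloor$. If $\ell=0$, perform the next trial directly. Otherwise $\ell\le s$, so $2\ell\varepsilon_i\le1$ for the next $\ell$ trials, and we process them by Lemma 4.

While $x<s$, each round advances by at least $s/128$. Once $x\ge s$, a round covers at least $\max(1,\nu/(32x))$ trials, each with probability at least $x/(2(\nu+x))$. These probabilities sum to at least $1/66$. So the number of rounds is light.

(b) Put $\eta=1/(4s)$. For $i>s$, (6) gives $\varepsilon_i\ge2\eta$. Define $\varepsilon_i'=\varepsilon_i$ for $i\le s$, and $\varepsilon'_i=(\varepsilon_i-\eta)/(1-\eta)$ for $i>s$. Then $\varepsilon_i/2\le\varepsilon_i'\le\varepsilon_i$.

Propose $k$ with probability $(1-\eta)^{\max(0,k-s)}/(5s)$. To do so, take $k$ uniform in $\{0,\dots,s-1\}$ with probability $1/5$. Otherwise take $s$ plus the number of failures before the first success in $\eta$-trials, using Lemma 4 with $\ell=2s$. Proposals that run beyond the support are rejected at once.

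Accept if the first success of the $\varepsilon'$-trials, sampled by (a), exceeds $k$. A round outputs $k$ with probability $f(k)/(5s)$. For $0\le k\le\sqrt\nu/4$ we have $f(k)\ge1-2k(k+1)/\nu\ge3/4$, and there are at least $s/8$ such $k$. So a round succeeds with constant probability.

For the two-sided version, choose a fair sign in each round and reject $-0$. ∎

**Corollary 11.** Hypergeometric and $\mathrm{Bin}(k,1/2)$ variables with parameters at most $N$ can be sampled exactly in light time.

*Proof.* A hypergeometric variable is the top-left entry of a $2\times2$ table with fixed margins. A table has weight equal to the reciprocal of the product of the factorials of its entries. If the total is $T$ and the first row and column sum to $R$ and $S$, a mode is $\lfloor(R+1)(S+1)/(T+2)\rfloor$.

Let the table at the mode have diagonal entries $a,d$ and off-diagonal entries $b,c$. Put $\nu=1+\min(a,b,c,d)$. The $i$-th upward step multiplies the probability by
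$$r_i=\frac{(b-i+1)(c-i+1)}{(a+i)(d+i)}$$
for $i\le\min(b,c)$, and we set $r_i=0$ afterwards. We check (6) for $\varepsilon_i=1-r_i$.

The upper bound is trivial for $i\ge\nu$. For $i<\nu$, the mode property gives $(b+1)(c+1)\ge ad>0$, so
$$r_i\ge\Big(1-\frac i{b+1}\Big)\Big(1-\frac i{c+1}\Big)\frac a{a+i}\cdot\frac d{d+i}\ge(1-i/\nu)^4\ge1-4i/\nu.$$

For the lower bound, assume $r_i>0$. We have $r_1\le1$ and
$$\frac{r_i}{r_1}=\frac{b-i+1}b\cdot\frac{c-i+1}c\cdot\frac{a+1}{a+i}\cdot\frac{d+1}{d+i}.$$
Each factor is at most 1, and the factor of the smallest entry is at most $\nu/(\nu+i-1)$.

Downward steps are symmetric, so Lemma 10(b) applies. For the binomial law, take $a=\lfloor k/2\rfloor$ and $b=k-a$, and omit $c$ and $d$ throughout. ∎

## 5. Proof of Theorem 2

The random oracle supplies an independent tape of random words for each label.

### 5.1 Random points without memory

The *level* of a dyadic rational $x\in[0,1]$ is the least $i\ge0$ for which $2^ix$ is an integer. If $i\ge1$, put $x^\pm=x\pm2^{-i}$. Both have smaller level than $x$.

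Given $k\le N$, we define a function $H(x,y)$ on dyadic pairs, intended to count points in $[0,x)\times[0,y)$. Counts of other rectangles are obtained by inclusion–exclusion. Set $H(0,\cdot)=H(\cdot,0)=0$ and $H(1,1)=k$. For $0<x,y<1$, use the following rules, with a separate tape for each argument pair.

- Set $H(x,1)=H(x^-,1)+\mathrm{Bin}\big(H(x^+,1)-H(x^-,1),\,1/2\big)$. Define $H(1,y)$ symmetrically.
- The other eight values on $\{x^-,x,x^+\}\times\{y^-,y,y^+\}$ determine the counts of the cell $[x^-,x^+)\times[y^-,y^+)$, of its left half and of its lower half. Draw the count of its lower-left quarter from the hypergeometric law with these margins. This determines $H(x,y)$.

**Lemma 12.** $H$ has the law of the counting function of $k$ independent uniform points in $[0,1)^2$.

*Proof.* Take actual uniform points. Fix a maximum level, and reveal their counting function in lexicographic order of the level pairs $(i,j)$. We show that the conditional laws are those in the rules.

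For pairs $(0,j)$ and $(i,0)$, the next binary digits of the relevant coordinates are fair and independent of everything revealed. This gives the first rule.

Let $i,j\ge1$, and consider the grid of cells of width $2^{1-i}$ and height $2^{1-j}$. In each cell, condition on the set of first coordinates and the set of second coordinates of its points, but not on their pairing. This determines every $H(x',y')$ for which $x'$ has level below $i$ or $y'$ has level below $j$. In particular, it determines everything revealed earlier.

The pairings are uniform and independent across cells. So the lower-left counts are independent hypergeometric variables with the stated margins. This gives the second rule. ∎

We may therefore regard $H$ as the counting function of an actual random point set.

During a query we keep a set $T$ of dyadic numbers, initially $\{0,1\}$, and a table of $H$ on $T\times T$. A number $z$ may be added once $z^\pm\in T$. We compute $H(z,y)$ and $H(y,z)$ for the old $y\in T$ in their order of insertion, and then $H(z,z)$. Every value required by the rules is then already in the table. Thus $L$ additions need $O(L^2)$ draws and $O(L^2)$ other work.

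### 5.2 Chord representations

Both variants in Theorem 2 arise from their out-degree-1 version on $N$ vertices by merging consecutive blocks of $m$ vertices. We first represent these out-degree-1 graphs.

Take a uniform perfect matching of $2M$ points on a line. Write its chords as $(a_i,b_i)$, with $a_i<b_i$ and $b_1<\dots<b_M$. Put
$$g(i)=\#\{j:b_j<a_i\}.$$

The matching can be built one chord at a time: put $b_i$ at the far right, and put $a_i$ in a uniform one of the $2i-1$ gaps. Later insertions do not change $g(i)$. Counting gaps gives
$$\Pr\big(g(i)=j\mid g(1),\dots,g(i-1)\big)=\frac{1+\#\{i'<i:g(i')=j\}}{2i-1},\qquad0\le j<i. \tag{7}$$
Call $g(i)+1$ the *head* of chord $i$.

**The LCD model.** Take $M=N$ and identify chord $i$ with edge $i$. By (7) this gives the LCD model, as in [5]. The matching is realized by $M$ uniform points $(X,Y)$ in the square, each giving the chord $(\min(X,Y),\max(X,Y))$.

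**The model $BA_N$.** Take $M=N-1$ and identify chord $i$ with edge $i+1$. Edge 1 is the initial loop. Let $c_j=|g^{-1}(j)|$. Under (7), a sequence $g$ has probability proportional to $\prod_jc_j!$. In $BA_N$, vertex 1 starts with weight 2, so the probability is proportional to $(c_0+1)\prod_jc_j!$.

Thus $BA_N$ is obtained by reweighting the uniform matching by $D+1$, where $D=c_0$ is the number of left endpoints before $b_1$.

To specify a matching with $D=d$, choose the partner of $b_1$, then the partners of the other $d-1$ initial points, and then a matching of the remaining $2M-2d$ points. The number of choices is
$$d\cdot\frac{(2M-d-1)!}{(2M-2d)!}\cdot\frac{(2M-2d)!}{2^{M-d}(M-d)!}.$$
After reweighting,
$$\Pr(D=d)\ \propto\ d(d+1)\,2^d\,\frac{(2M-d-1)!}{(M-d)!},\qquad1\le d\le M. \tag{8}$$

**Lemma 13.** The law (8) can be sampled exactly in light time.

*Proof.* Put $\varepsilon_i=(i-1)/(2M+1-i)$ for $i\le M+1$, and $\varepsilon_i=1$ afterwards. This sequence is $2M$-regular, and
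$$f(k)=\frac{2^kM!\,(2M-k)!}{(M-k)!\,(2M)!}\qquad(0\le k\le M).$$
Using Lemma 10, draw $J$ with probability proportional to $f(J)$, and then draw the first success $S>J$. We have
$$\Pr(S=d+1)\ \propto\ \sum_{j=0}^df(j)\frac{f(d)}{f(j)}\varepsilon_{d+1}=(d+1)f(d)\frac d{2M-d}.$$
This is proportional to (8), so we output $D=S-1$. ∎

Given $D$, the matching is still uniform. To the right of $b_1$, it is a uniform arrangement of $D-1$ single right endpoints and $M-D$ complete chords. The order of the first $D$ left endpoints does not affect $g$. We can therefore realize $g$ using:

- one *special* chord $(-1,-1/2)$;
- $D-1$ further special chords $(-1,U)$, with independent uniform $U\in[0,1)$;
- $M-D$ ordinary chords, obtained from independent uniform points in the square.

We draw $D$ from its own tape and describe the ordinary chords by $H$. The values $U$ are described by $H'(1,\cdot)$, where $H'$ is an independent copy of the construction with $D-1$ points.

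In either model, define
$$\Phi(x,y)=\#\{i:a_i<x,\ b_i<y\}\qquad(0\le x,y\le1).$$
With $z=\min(x,y)$, the ordinary chords contribute $H(z,y)+H(y,z)-H(z,z)$. The special chords, if present, contribute $1+H'(1,y)$. So $\Phi$ is available in constant time on $T\times T$.

### 5.3 Answering queries

The number of endpoints below $x$ is $\Phi(x,1)+\Phi(1,x)$. Suppose some endpoints are marked, and that the number $\psi(x)$ of marked endpoints below $x$ is given by $O(1)$ values of $\Phi$.

For $1\le k\le\psi(1)$, define Search$(\psi,k)$ as follows. If $\psi(0)\ge k$, return 0. Otherwise bisect $[0,1)$ repeatedly, keeping the interval $[x,x')$ with $\psi(x)<k\le\psi(x')$ and adding each midpoint to $T$. Stop when the interval contains only one endpoint, and return $x'$. The $k$-th marked endpoint is then the greatest endpoint below $x'$.

Let $z_j=\mathrm{Search}(\Phi(1,\cdot),j)$. A chord's right endpoint is below $z_j$ exactly when its index is at most $j$. Its left endpoint is below $z_i$ exactly when it is below $b_i$, that is, when the chord's head is at most $i$. These statements also hold for $z_1=0$ in $BA_N$. Hence
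$$\#\{\text{chords with head}\le i\text{ and index}\le j\}=\Phi(z_i,z_j). \tag{9}$$
Read any term involving $z_0$ as zero, and put $z_i=z_M$ for $i>M$. Each of the following operations now needs $O(1)$ searches.

1. **Count the chords with index and head in given intervals.** Apply inclusion–exclusion to (9).
2. **Find the head of chord $j$.** Let $\psi(x)=\Phi(x,z_j)-\Phi(x,z_{j-1})$, which marks only $a_j$. If $\psi(0)=1$, the head is 1. Otherwise it is $1+\Phi(1,\mathrm{Search}(\psi,1))$.
3. **Find the $k$-th chord with head in $(i,i']$.** Let $\psi(y)=\Phi(z_{i'},y)-\Phi(z_i,y)$. The chord's index is $\Phi(1,\mathrm{Search}(\psi,k))$.

An interval of merged vertices is an interval of original vertices. So operation 1 gives all interval edge counts, after accounting for the initial loop of $BA_N$. These counts include list lengths and degrees: the degree of $v$ at time $t\ge v$ is $m$ plus the number of edges with head $v$ and tail at most $t$.

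For $k\le m$, the $k$-th entry of $v$ is edge $m(v-1)+k$, whose head is given by operation 2. For $k>m$, it is the $(k-m+\sigma)$-th edge with head $v$, where $\sigma$ is the number of loops at $v$. Operations 1 and 3 find it. A random entry is obtained by computing the list length and choosing $k$ uniformly.

### 5.4 Correctness and running time

Almost surely the endpoints in $[0,1)$ are distinct. Then all searches terminate, and every answer is a function of one chord diagram determined by the oracle. By Lemma 12 and Section 5.2, the resulting graph has exactly the required law.

The at most $2N$ uniform endpoints lie in distinct dyadic intervals of length $2^{-L}$, except with probability at most $2N^2\,2^{-L}$. Take $L$ to be a large multiple of $\log N$. On this event, every query adds $O(L)$ numbers to $T$ and makes $O(\log^2N)$ draws.

Within a fixed query, each draw reads a previously unread tape. It takes light time by Corollary 11 or Lemma 13. By Lemma 3, the first $O(\log^2N)$ draws take $O(\log^2N)$ time, except with probability $e^{-\log^2N}$. There are only polynomially many possible queries, so a union bound covers them all.

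Without an oracle, use fresh random words, and store $D$ and each value of $H$ and $H'$ when it is first drawn. Keep the values in a binary trie on $x$ whose nodes hold binary tries on $y$. Each required record is one pointer away from a record already reached in the current query, so access takes constant time. This version can be coupled with the oracle version. Whp, each query therefore uses $O(\log^2N)$ time, new words and random words. ∎

## References

1. A. Andersson and M. Thorup. Dynamic ordered sets with exponential search trees. *J. ACM* 54(3), 2007.
2. A.-L. Barabási and R. Albert. Emergence of scaling in random networks. *Science* 286, 1999.
3. V. Batagelj and U. Brandes. Efficient generation of large random networks. *Phys. Rev. E* 71, 2005.
4. A. S. Biswas, R. Rubinfeld and A. Yodpinyanee. Local access to huge random objects through partial sampling. *ITCS*, 2020. arXiv:1711.10692.
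5. B. Bollobás and O. Riordan. The diameter of a scale-free random graph. *Combinatorica* 24, 2004.
6. K. Bringmann. *Sampling from Discrete Distributions and Computing Fréchet Distances.* PhD thesis, Saarland University, 2014.
7. L. Devroye. A simple generator for discrete log-concave distributions. *Computing* 39, 1987.
8. M. Dietzfelbinger, T. Hagerup, J. Katajainen and M. Penttonen. A reliable randomized algorithm for the closest-pair problem. *J. Algorithms* 25, 1997.
9. G. Even, R. Levi, M. Medina and A. Rosén. Sublinear random access generators for preferential attachment graphs. *ACM Trans. Algorithms* 17(4), 2021. arXiv:1602.06159.
10. M. S. Keane and G. L. O'Brien. A Bernoulli factory. *ACM Trans. Model. Comput. Simul.* 4, 1994.
11. D. E. Knuth. *The Art of Computer Programming*, Vol. 3, §5.2.3.
12. D. E. Knuth and A. C. Yao. The complexity of nonuniform random number generation. In *Algorithms and Complexity*, Academic Press, 1976.
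13. L. Ma and J. Mao. Fisher exact scanning for dependency. arXiv:1608.07885.
14. J. Meng, H. Wang, J. Xu and M. Ogihara. On efficient range-summability of IID random variables in two or higher dimensions. arXiv:2110.07753.
15. P. Sanders and C. Schulz. Scalable generation of scale-free graphs. arXiv:1602.07106.
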